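\documentclass[aps,prl,10pt,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{The thermal proton yield at the LHC to all orders in the S-matrix expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The S-matrix resolution of the proton yield anomaly at the LHC relies on a proportionality between the proton yield and the baryon-charge susceptibility, derived for channels made of one nucleon and pions. We replace it by a sum rule that holds to all orders in meson-baryon and baryon-baryon interactions, strange channels included. It gives the proton yield in terms of the hyperon yields and the QCD pressure at imaginary baryon chemical potential, without phase shifts, resonance lists or model vertices. The only remainder comes from baryon-antibaryon channels. We prove, without a virial expansion, that it is non-negative in a class of theories with arbitrary baryon-baryon forces. For a non-negative remainder, published lattice results give $dN_p/dy\geq 41.7\pm3.3$ at the best-fit freeze-out temperature and volume, while $30.5\pm2.5$ is measured. For given hyperon yields, only different freeze-out parameters or baryon-antibaryon effects, such as annihilation, can lower this number.
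\end{abstract}

\maketitle

\section{Introduction}

Hadron abundances in central Pb--Pb collisions at the LHC are described remarkably well by a thermal source with vanishing chemical potentials and a temperature close to that of the QCD crossover~\cite{nature}. Protons were long the exception, since the ideal hadron resonance gas (HRG) overpredicts them. The proposed explanations include annihilation after hadronization~\cite{becattini,vk} and finite resonance widths~\cite{widths}.

Andronic {\em et al.}~\cite{source} traced the excess to the treatment of pion-nucleon interactions. They used the S-matrix formulation of statistical mechanics~\cite{dmb,lo} with empirical $\pi N$ phase shifts, and added a structureless $\pi\pi N$ vertex fitted to the lattice QCD (LQCD) baryon-charge susceptibility $\chi^{BQ}_{11}$. This lowered the proton yield by about 17\% and brought the thermal fit into agreement with the data. The scheme has since been extended to coupled hyperon channels~\cite{cleymans}, to a larger hadron spectrum~\cite{spectra} and to finite density~\cite{honek}, and it underlies the current fit~\cite{status}. It is also used in combination with baryon repulsion and annihilation~\cite{review}.

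These calculations keep a selected set of channels, and the error from the omitted ones is unknown. LQCD shows that the two-baryon sectors and the sector with the quantum numbers of $KN$ are appreciable at freeze-out~\cite{imag,huovinen,sectors}. A fit to $\chi^{BQ}_{11}$ assigns their contributions to $\pi\pi N$ states, and thereby miscounts their protons. A second link between yields and LQCD, due to Braun-Munzinger {\em et al.}~\cite{bkrs}, equates the number of baryons plus antibaryons with the net-baryon variance. It needs no channel list, but assumes independent Poisson production, which the higher LQCD cumulants contradict~\cite{sectors,hot20}.

In this letter we derive a relation that is free of both restrictions. It contains the relation of Ref.~\cite{bkrs} as its lowest order, and its charge-weighted version contains that of Ref.~\cite{source}. We show that no other linear combination of yields is fixed by the pressure in the same generality. We then turn the relation into a sharp nonperturbative bound and apply it to the ALICE data.

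\section{S-matrix treatment of multi-hadron channels}

Let $a$ label a channel, that is, a collection of hadrons that are stable under the strong interaction. The S-matrix expansion of the pressure reads~\cite{dmb}
\begin{align}
\frac{P}{T}&=\sum_a n_a\,e^{B_a\hat\mu_B+Q_a\hat\mu_Q+S_a\hat\mu_S},\label{eq:P}\\
n_a&=\int\frac{dM}{2\pi}\,D_a(M)\int\frac{d^3p}{(2\pi)^3}\,e^{-\sqrt{p^2+M^2}/T},\nonumber
\end{align}
where $\hat\mu=\mu/T$. The effective spectral function $D_a$ is the connected trace of ${\rm Im}[(\partial_M{\cal S}){\cal S}^\dagger]$ over the states of channel $a$. One-particle terms and the exchange terms of quantum statistics are included in the sum. The weights $n_a$ can have either sign. At vanishing chemical potentials, the final density of species $i$ is
\begin{equation}
\langle i\rangle=\sum_a\nu_i(a)\,n_a,\label{eq:yield}
\end{equation}
where $\nu_i(a)$ is the number of hadrons $i$ in the channel. This is the freeze-out prescription of Refs.~\cite{source,cleymans}, which we now use without truncation.

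Denote by $c_{kl}$ the sum of $n_a$ over all channels with $k$ baryons, $l$ antibaryons and any mesons. Nuclei are counted by their mass number. Charge conjugation gives $c_{kl}=c_{lk}$, and we assume that $\sum(k+l)|c_{kl}|$ is finite. The density of baryons plus antibaryons is
\begin{equation}
\rho=\sum_{k,l}(k+l)\,c_{kl}.
\end{equation}

At $\hat\mu_B=i\theta$ and $\mu_Q=\mu_S=0$, LQCD has no sign problem, and the sectors of fixed baryon number become Fourier modes of the pressure~\cite{imag,sectors}. We define
\begin{equation}
F(\theta)=\frac{P(0)-P(i\theta)}{T^4\,(1-\cos\theta)},\qquad
\bar F=\int_0^{2\pi}\frac{d\theta}{2\pi}\,F(\theta).\label{eq:F}
\end{equation}
By Eq.~\eqref{eq:P}, a term with $|k-l|=m$ contributes to $T^3F$ the amount $c_{kl}$ times the Fej\'er kernel
\begin{equation}
\frac{1-\cos m\theta}{1-\cos\theta}=\Big|\sum_{j=0}^{m-1}e^{ij\theta}\Big|^2 .
\end{equation}
The kernel is non-negative and its angular average is $m$. We may therefore integrate term by term, which gives $T^3\bar F=\sum|k-l|\,c_{kl}$. Since $k+l=|k-l|+2\min(k,l)$, we obtain the sum rule
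\begin{equation}
\rho=T^3\bar F+R,\qquad R=2\sum_{k,l\geq1}\min(k,l)\,c_{kl}.\label{eq:sumrule}
\end{equation}

The first term accounts exactly for every channel made of mesons and baryons, or of mesons and antibaryons. It thus includes broad and undiscovered resonances, inelastic backgrounds, strangeness exchange and many-baryon forces. The remainder involves only {\em mixed} channels, which contain both a baryon and an antibaryon. Such channels are neglected in Refs.~\cite{source,cleymans,widths} and in gases with forces only among baryons and among antibaryons~\cite{imag,huovinen}. In all these schemes $R=0$.

To express $\bar F$ through the usual cumulants $\chi_n^B=\partial^n(P/T^4)/\partial\hat\mu_B^n$, we note that $|m|=(74m^2-15m^4+m^6)/60$ for integers $|m|\leq3$. Hence, up to sectors with $|B|\geq4$,
\begin{equation}
\bar F\simeq\chi_2^B+\frac{\chi_2^B-\chi_4^B}{6}+\frac{\chi_6^B-5\chi_4^B+4\chi_2^B}{60}.\label{eq:series}
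\end{equation}
The first term is the Poisson result~\cite{bkrs}. The second corrects the counting of two-baryon channels, and the third that of three-baryon channels.

The excluded-volume gas provides an analytic check. Its pressure is $P/T=[W(xe^{\hat\mu_B})+W(xe^{-\hat\mu_B})]/b$, where $W$ is the Lambert function, $b$ the eigenvolume and $x/b$ the ideal baryon density. With $w=W(x)$, differentiation gives
\begin{align}
\frac{\rho}{T^3\chi_2^B}&=(1+w)^2,\qquad
\frac{\chi_4^B}{\chi_2^B}=\frac{1-8w+6w^2}{(1+w)^4},\nonumber\\
\frac{\chi_6^B}{\chi_2^B}&=\frac{1-52w+328w^2-444w^3+120w^4}{(1+w)^8}.
\end{align}
For $w=0.028$ one has $\chi_4^B/\chi_2^B=0.70$, close to the QCD value at the crossover. The successive approximations~\eqref{eq:series} to $\rho/(T^3\chi_2^B)$ are then $1$, $1.050$ and $1.056$. The exact value is $1.057$.

We next identify what is lost when protons are matched to $\chi_{11}^{BQ}$. We assume isospin symmetry and drop the mixed channels. Equation~\eqref{eq:P} gives $T^3\,{\rm Im}\,\chi_1^Q(i\theta)=\sum_aQ_an_a\sin B_a\theta$, and the angular average of $\cot(\theta/2)\sin m\theta$ is the sign of $m$. If the charge-weighted series converges in the same sense as above, then
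\begin{equation}
\bar F_Q\equiv\int_0^{2\pi}\frac{d\theta}{2\pi}\cot\frac\theta2\;{\rm Im}\,\chi_1^Q(i\theta)=\frac{2}{T^3}\sum_{B_a>0}Q_an_a .
\end{equation}
The charges of pions and of $\Sigma$ hyperons cancel in the last sum. Therefore
\begin{equation}
\langle p\rangle-\langle\Xi^-\rangle-\langle\Omega^-\rangle=\tfrac12T^3\bar F_Q-\kappa,\label{eq:Q}
\end{equation}
where $\kappa$ is the density of $K^+$ minus $K^-$ in channels with $B>0$. Through the two-baryon sector, $\bar F_Q=(7\chi_{11}^{BQ}-\chi_{31}^{BQ})/6$.

The matching of Ref.~\cite{source} amounts to replacing $\bar F_Q$ by $\chi_{11}^{BQ}$ and keeping only hyperon decays in $\kappa$. It assigns $B_aQ_a$ protons to each of the remaining channels. After isospin averaging, this is twice the true number for $NN$, $N\Lambda$ and $KN$. It also assigns half a proton to $K\Lambda$, which contains none.

The term $\kappa$ cannot be removed by using further susceptibilities. Consider a combination $\sum_i\omega_i\langle i\rangle$ with equal coefficients for isospin partners and for antiparticles. Moving spectral weight between channels with the same invariant mass and quantum numbers leaves $P$ unchanged at all $T$ and $\mu$. If the combination is fixed by $P$ for arbitrary weights of the unmixed channels, it must be unchanged as well. The pairs $2\pi\leftrightarrow4\pi$, $2\pi\leftrightarrow2\eta$ and $2\pi\leftrightarrow K\bar K$ force $\omega_\pi=\omega_\eta=\omega_K=0$. The pairs
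\begin{equation}
\bar KN\leftrightarrow\pi\Lambda,\ \pi\Sigma,\qquad
\bar K\Lambda\leftrightarrow\pi\Xi,\qquad
\bar K\Xi\leftrightarrow\pi\Omega
\end{equation}
then force all baryon coefficients to be equal. Thus $\rho$ is, up to a factor, the only such combination. The pair $N\bar N\leftrightarrow2\pi$ shows in the same way that $P$ does not fix $R$. Some dynamical information on the mixed channels is therefore indispensable.

\section{The baryon-antibaryon channels}

The leading term of the remainder is $2c_{11}$. For a baryon and an antibaryon interacting through a Hermitian potential $U$, the convexity of $t\mapsto{\rm Tr}\,e^{-(H_0+tU)/T}$ gives
\begin{equation}
Vc_{11}={\rm Tr}\big[e^{-(H_0+U)/T}-e^{-H_0/T}\big]\geq-\frac1T{\rm Tr}\big[Ue^{-H_0/T}\big].
\end{equation}
For an integrable local potential, the last trace involves only the volume integral of $U$ averaged over spin and isospin. This average vanishes for $\pi$ and $\rho$ exchange, and it is negative for $\sigma$ and $\omega$ exchange. Such forces give $c_{11}\geq0$ at any coupling strength.

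We now prove a corresponding statement at any density, with no use of the expansion~\eqref{eq:P}. Let $p_{kl}$ be the probability that a grand-canonical volume $V$ yields $k$ baryons and $l$ antibaryons, so that $V\rho=\sum(k+l)p_{kl}$. For $|z|\leq1$ define
\begin{equation}
G(z)=\sum_{k,l}p_{kl}\,z^k\bar z^{\,l}.
\end{equation}
However freeze-out proceeds, $k-l$ is the conserved baryon number. QCD therefore fixes $G$ on the unit circle:
\begin{equation}
-\ln G(e^{i\theta})=VT^3(1-\cos\theta)F(\theta).\label{eq:circle}
\end{equation}
We claim that {\em if the matrix $p_{kl}$ is symmetric and positive semidefinite, then}
\begin{equation}
\rho\geq T^3\bar F.\label{eq:bound}
\end{equation}

The matrix has trace at most one, so it can be written as $p_{kl}=\sum_\alpha u_{\alpha k}u_{\alpha l}$ with real $u_{\alpha k}$. Inside the disc, $G=\sum_\alpha|g_\alpha|^2$, where the functions $g_\alpha=\sum_ku_{\alpha k}z^k$ are analytic. For $\epsilon>0$, the Cauchy-Schwarz inequality gives
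\begin{equation}
\partial_z\partial_{\bar z}\ln(\epsilon+G)=\frac{(\epsilon+G)\sum|g_\alpha'|^2-|\sum g_\alpha'\bar g_\alpha|^2}{(\epsilon+G)^2}\geq0 .
\end{equation}
Thus $\ln(\epsilon+G)$ is subharmonic. It is continuous on the closed disc, so it lies below the Poisson integral of its boundary values. We let $\epsilon\to0$ by monotone convergence and divide by $1-r$. For $0<r<1$ this yields
\begin{equation}
\frac{-\ln G(r)}{1-r}\geq\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{(1+r)\,[-\ln G(e^{i\theta})]}{1-2r\cos\theta+r^2}.
\end{equation}
As $r\to1$, the left side tends to $V\rho$. The integrand is non-negative because $0\leq G\leq1$, and by Eq.~\eqref{eq:circle} it tends to $VT^3F(\theta)$. Fatou's lemma then proves Eq.~\eqref{eq:bound} for every $V$. A second use of the lemma carries it to the thermodynamic limit.

The bound is sharp. If baryons and antibaryons are independent, then $G=|g|^2$. When $g$ is analytic and has no zeros in a neighborhood of the closed disc, $\ln G$ has a convergent expansion without mixed terms. Equation~\eqref{eq:sumrule} then gives equality. This special case is the minimum-phase property familiar from filter theory.

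The hypothesis is a form of reflection positivity, and it can be verified by the method of Dyson, Lieb and Simon~\cite{dls}. Take a finite-dimensional regularization of the meson, baryon and antibaryon spaces, and consider the Gibbs state of
\begin{align}
H={}&H_m+\sum_\phi|\phi\rangle\langle\phi|\otimes\big(A_\phi\otimes1+1\otimes A_\phi^*\big)\nonumber\\
&-\sum_\alpha C_\alpha\otimes C_\alpha^* .\label{eq:H}
\end{align}
The meson Hamiltonian $H_m$ is real and has non-positive off-diagonal elements in the basis $|\phi\rangle$, as for an ordinary kinetic term. The operators $A_\phi$ and $C_\alpha$ are arbitrary Hermitian operators that conserve the number of baryons. The star denotes complex conjugation in the occupation basis.

In the Trotter formula with step $\tau$, the matrix $e^{-\tau H_m}$ has non-negative entries. The other factors are $e^{-\tau A_\phi}\otimes(e^{-\tau A_\phi})^*$ and $1+\tau\sum C_\alpha\otimes C_\alpha^*$. After the meson trace, their product is a sum of terms $X\otimes X^*$ with non-negative coefficients. Let $\Pi_k$ project on $k$ baryons. Each term contributes ${\rm tr}(\Pi_kX)\,[{\rm tr}(\Pi_lX)]^*$ to $p_{kl}$, which is a positive semidefinite matrix. Sums and limits preserve this property, so Eq.~\eqref{eq:bound} applies.

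The class~\eqref{eq:H} allows any baryon spectrum and any forces among baryons, including hard cores and many-body terms, with Fermi statistics. Between baryons and antibaryons it allows any potential $-v$ for which $v$ has a non-negative Fourier transform. The $C_\alpha$ are then the suitably weighted sine and cosine modes of the density. This covers static $\sigma$ and $\omega$ exchange. Pion exchange between a baryon and an antibaryon is covered only by the two-body argument above. Annihilation and a baryon-antibaryon hard core are covered by neither argument, and they can make $R$ negative.

The bound becomes stronger if the repulsion between baryons is itself due to vector exchange. In the auxiliary-field representation~\cite{fp}, Boltzmann baryons then move independently in scalar and vector fields with a positive weight $d\nu$. The vector potential is imaginary and changes sign for antibaryons. The one-particle partition functions are thus complex conjugates, $L$ and $\bar L$, and $p_{kl}\propto\int d\nu\,L^k\bar L^l/(k!\,l!)$. We assume that $\int d\nu\,e^{s|L|}$ is finite for some $s>2$. Let $E$ denote the average with the normalized weight $e^{2{\rm Re}L}d\nu$. Then $E[L]=V\rho/2$, and Jensen's inequality gives
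\begin{equation}
G(e^{i\theta})=E\big[e^{2{\rm Re}[(e^{i\theta}-1)L]}\big]\geq e^{-V\rho(1-\cos\theta)}.
\end{equation}
For these theories $\rho\geq T^3\max_\theta F(\theta)$. In what follows we use only the weaker bound~\eqref{eq:bound}.

\section{The proton yield}

Let $N_i=V\langle i\rangle$ be the yield per unit rapidity, with weak decays removed. By isospin and charge-conjugation symmetry, $V\rho=4N_p+2N_Y$, where
\begin{equation}
N_Y=N_{\Lambda+\Sigma^0}+2N_{\Sigma^+}+2N_{\Xi^-}+N_{\Omega^-}.
\end{equation}
We neglect light nuclei, which carry well under one percent of the baryons. The sum rule becomes
\begin{equation}
N_p=\tfrac14VT^3\bar F-\tfrac12N_Y+\tfrac14VR.\label{eq:Np}
\end{equation}
The first two terms give the proton yield exactly when mixed channels are absent. They give a lower bound whenever $R\geq0$.

For 0--10\% central Pb--Pb collisions at $\sqrt{s_{NN}}=2.76$ TeV, the S-matrix fit has $T=156.6\pm1.7$ MeV and $V=4175\pm380$ fm$^3$~\cite{status}. We work at the practically identical crossover temperature of $156.5$ MeV, where $VT^3=2083$. The continuum-extrapolated LQCD value there is $\chi_2^B=0.115(3)$~\cite{hot21}. For the higher cumulants we adopt $\chi_4^B/\chi_2^B=0.7\pm0.1$ and $\chi_6^B/\chi_2^B=-0.5\pm1.0$. These are rounded and deliberately wide ranges for the results of Refs.~\cite{sectors,hot20}, not tabulated values. Equation~\eqref{eq:series} gives
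\begin{equation}
\bar F=1.05(3)\,\chi_2^B=0.121(5),\label{eq:num}
\end{equation}
so that $T^3\bar F=0.060(2)$ fm$^{-3}$ and $VT^3\bar F=252\pm10$. This evaluation neglects sectors with $|B|\geq4$. The scan of Ref.~\cite{sectors} finds no stable signal even for $|B|=3$.

The ALICE yields~\cite{alice}, as compiled in Ref.~\cite{bkrs}, are $N_p=30.52\pm2.50$, $N_{\Lambda+\Sigma^0}=23.37\pm2.50$, $N_{\Xi^-}=3.34\pm0.24$ and $N_{\Omega^-}=0.60\pm0.10$. Charged $\Sigma$ hyperons are not part of this data set. We take $N_{\Sigma^+}/N_{\Lambda+\Sigma^0}=0.25\pm0.05$, which covers the value used in Ref.~\cite{bkrs} and agrees with LHC measurements in small systems~\cite{sigma}. Adding errors in quadrature, we find $N_Y=42.3\pm4.4$ and a total of $207\pm13$ baryons and antibaryons. For $R\geq0$, Eq.~\eqref{eq:Np} then requires
\begin{equation}
N_p\geq41.7\pm3.3\label{eq:result}
\end{equation}
at the best-fit parameters. This exceeds the measurement by $11.2\pm4.1$. Closing the gap with $\Sigma$ hyperons alone would take $N_{\Sigma^+}/N_{\Lambda+\Sigma^0}\approx0.7$.

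The statistical weight of the difference depends on the freeze-out parameters. The quantity $T^3\chi_2^B$ grows by about 5.5\% per MeV~\cite{hot21}, so the errors on $T$ and on $V$ each change $VT^3\bar F$ by about 9\%. If these errors are fully anticorrelated, they cancel and the difference remains 2.7 standard deviations. If they are independent, it drops to 1.2. Thermal fits anticorrelate $T$ and $V$, but a precise significance requires a new global fit, which we have not performed.

Equation~\eqref{eq:result} does not conflict with the success of Ref.~\cite{source} in describing $\chi_{11}^{BQ}$. The sector with $B=1$ and $S=-1$ does not contribute to that susceptibility, but it does contribute to $\rho$. Each baryon in this sector must appear as a nucleon or as a hyperon. A model can therefore match $\chi_{11}^{BQ}$ and the measured yields while containing fewer baryons than the QCD pressure requires. For the same reason, Eq.~\eqref{eq:result} signals a shortfall in the baryon total and does not say which species is short.

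Much of the shortfall is already visible when the present value of $\chi_2^B$ is inserted in the Poisson relation~\cite{bkrs}, which gives 240 baryons and antibaryons. At that level, it could be attributed to the neglected interactions. The sum rule excludes this for all meson-baryon and baryon-baryon interactions, whose combined effect is to raise the number to 252. Better phase shifts, additional resonances, energy-dependent widths or baryon eigenvolumes cannot change Eq.~\eqref{eq:Np} in a model that reproduces the LQCD pressure.

If the difference persists, two explanations remain within the thermal picture. The first is a smaller or cooler source. At $156.5$ MeV the bound reads $V\leq3430\pm260$ fm$^3$. For comparison, the leading-order strangeness relation of Ref.~\cite{bkrs}, with $\chi_2^S=0.279$~\cite{hot21}, gives $V\approx3620$ fm$^3$. At this volume Eq.~\eqref{eq:Np} with $R=0$ gives $N_p\approx33$, in agreement with the data. The measured pions must then come from a smaller volume than in the present fit. The second explanation is a negative remainder, $R/(T^3\bar F)=-0.18\pm0.06$ at the best-fit parameters. Annihilation~\cite{becattini,vk} acts in this direction, since it lowers $k+l$ and leaves the distribution of $k-l$ unchanged.

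\section{Conclusions}

We have extended the connection between the thermal proton yield and LQCD from channels with one nucleon and pions to all meson-baryon and multi-baryon channels. The density of baryons plus antibaryons is given by a single integral of the pressure over imaginary chemical potential, up to a remainder from baryon-antibaryon channels. No other linear combination of yields has this property. The remainder is non-negative whenever the joint multiplicity distribution is positive semidefinite, and we verified this condition for a class of Hamiltonians with arbitrary baryon-baryon forces.

With the current freeze-out parameters and the measured hyperon yields, the resulting proton yield lies above the ALICE value. This indicates that the pion-nucleon correction alone does not reconcile the yields with QCD thermodynamics, although the present errors do not make the case decisive.

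The size and sign of the remainder in full QCD, where annihilation is present, remain open. The truncation in Eq.~\eqref{eq:series} can be avoided by evaluating Eq.~\eqref{eq:F} directly on existing imaginary-chemical-potential ensembles~\cite{sectors}. Together with $\Sigma$ yields in Pb--Pb collisions and an independent determination of $T$ and $V$, this would turn the sum rule into a measurement of the baryon-antibaryon contribution.

\begin{thebibliography}{99}

\bibitem{nature} A.~Andronic, P.~Braun-Munzinger, K.~Redlich and J.~Stachel, Nature {\bf 561}, 321 (2018).

\bibitem{becattini} F.~Becattini, E.~Grossi, M.~Bleicher, J.~Steinheimer and R.~Stock, Phys. Rev. C {\bf 90}, 054907 (2014).

\bibitem{vk} V.~Vovchenko and V.~Koch, Phys. Lett. B {\bf 835}, 137577 (2022).

\bibitem{widths} V.~Vovchenko, M.~I.~Gorenstein and H.~Stoecker, Phys. Rev. C {\bf 98}, 034906 (2018).

\bibitem{source} A.~Andronic, P.~Braun-Munzinger, B.~Friman, P.~M.~Lo, K.~Redlich and J.~Stachel, Phys. Lett. B {\bf 792}, 304 (2019), arXiv:1808.03102.

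\bibitem{dmb} R.~Dashen, S.-K.~Ma and H.~J.~Bernstein, Phys. Rev. {\bf 187}, 345 (1969).

\bibitem{lo} P.~M.~Lo, B.~Friman, K.~Redlich and C.~Sasaki, Phys. Lett. B {\bf 778}, 454 (2018).

\bibitem{cleymans} J.~Cleymans, P.~M.~Lo, K.~Redlich and N.~Sharma, Phys. Rev. C {\bf 103}, 014904 (2021), arXiv:2009.04844.

\bibitem{spectra} A.~Andronic {\em et al.}, Nucl. Phys. A {\bf 1010}, 122176 (2021), arXiv:2011.03826.

\bibitem{honek} V.~Honek, P.~M.~Lo and B.~Tomasik, arXiv:2604.09951.

\bibitem{status} A.~Andronic, P.~Braun-Munzinger, K.~Redlich and J.~Stachel, arXiv:2604.07564.

\bibitem{review} J.~Aichelin {\em et al.}, arXiv:2611.02958, Sec.~3.2.1.

\bibitem{imag} V.~Vovchenko, A.~P\'asztor, Z.~Fodor, S.~D.~Katz and H.~Stoecker, Phys. Lett. B {\bf 775}, 71 (2017), arXiv:1708.02852.

\bibitem{huovinen} P.~Huovinen and P.~Petreczky, Phys. Lett. B {\bf 777}, 125 (2018).

\bibitem{sectors} R.~Bellwied {\em et al.}, Phys. Rev. D {\bf 104}, 094508 (2021), arXiv:2102.06625.

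\bibitem{bkrs} P.~Braun-Munzinger, A.~Kalweit, K.~Redlich and J.~Stachel, Phys. Lett. B {\bf 747}, 292 (2015), arXiv:1412.8614.

\bibitem{hot20} A.~Bazavov {\em et al.} (HotQCD), Phys. Rev. D {\bf 101}, 074502 (2020), arXiv:2001.08530.

\bibitem{dls} F.~J.~Dyson, E.~H.~Lieb and B.~Simon, J. Stat. Phys. {\bf 18}, 335 (1978). For reflection between two particle species, see E.~H.~Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).

\bibitem{fp} For the use of this representation in correlation inequalities for charge-symmetric gases, see J.~Fr\"ohlich and Y.~M.~Park, Commun. Math. Phys. {\bf 59}, 235 (1978).

\bibitem{hot21} D.~Bollweg {\em et al.} (HotQCD), Phys. Rev. D {\bf 104}, 074512 (2021), arXiv:2107.10011, Tables III and IV.

\bibitem{alice} ALICE Collaboration, Phys. Rev. C {\bf 88}, 044910 (2013); Phys. Rev. Lett. {\bf 111}, 222301 (2013); Phys. Lett. B {\bf 728}, 216 (2014).

\bibitem{sigma} ALICE Collaboration, arXiv:2507.13183.

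\end{thebibliography}

\end{document}
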